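\documentclass[prd,nofootinbib,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A finite bias for seesaw assisted domain walls and its gravitational wave signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy neutrino loops have been proposed as the source of the bias that makes $Z_2$ domain walls collapse, which would tie the emitted gravitational waves (GW) to the seesaw scale. In existing models this loop diverges, so the bias remains a free parameter. We show that it is finite to all orders in perturbation theory if the $Z_2$ is broken collectively by singlet fermion masses. Such protection is impossible with two singlets. With three it selects one texture, which requires $\sum m_\nu\gtrsim0.15$ eV. With four it places no restriction on oscillation data. One four-singlet model is the minimal inverse seesaw, where we obtain the bias in closed form from the light neutrino masses and the heavy neutrino masses and mixings. This gives a sum rule for the GW peak that contains no scalar-sector parameter, cutoff or renormalisation scale. A second model completes the type-I seesaw version of the mechanism and allows resonant leptogenesis at 500 GeV to coexist with a signal in the LISA band.
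\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses and the baryon asymmetry of the Universe both call for physics beyond the Standard Model (SM). Heavy singlet fermions can supply the first through the seesaw mechanism \cite{seesaw} and the second through leptogenesis \cite{FY,PU}. These fermions are usually too heavy or too weakly coupled to be produced in the laboratory, which has prompted searches for their imprint on stochastic gravitational waves (GW) \cite{probes}. Domain walls (DW) from a spontaneously broken $Z_2$ are a strong source, provided that an energy difference $V_{\rm bias}$ between the two vacua removes them before they dominate \cite{walls}.

Following Refs.~\cite{Zhang,Zeng}, Borah and Saha \cite{BS} generated this bias from a loop of two right-handed neutrinos (RHN) with masses $M_i+y_i\phi$, where $\phi$ is the $Z_2$-odd scalar. They obtained correlations between the seesaw scale and the GW peak. The idea has since been applied to the Dirac seesaw \cite{BPS}, to quantum-kinetic leptogenesis \cite{Ghosh} and to larger discrete groups \cite{Behera,others}. The biases of Refs.~\cite{BS,BPS,Ghosh,Behera}, however, depend on a renormalisation scale or a cutoff. The loop requires a counterterm linear in $\phi$, whose finite part can be chosen to give any bias. The correlations therefore rest on setting this term to zero at a chosen scale, a boundary condition stated explicitly in Ref.~\cite{Zeng}. Finding a model that forbids the odd terms was left open in Ref.~\cite{BS}.

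Here we construct such models and show that they have the smallest possible number of singlets. In the simplest one, our main result is the leading-order relation
\begin{equation}
V_{\rm bias}=\frac{m_2m_3}{16\pi^2}\,\frac{\kappa\,{\cal M}^2}{{\cal U}^4}. \label{main}
\end{equation}
Here $m_{2,3}$ are the non-zero light neutrino masses and ${\cal M}$ is a known function of the heavy masses. The factor ${\cal U}^2$ measures the active-sterile mixing, and $\kappa\le1$ is fixed by the same neutrino mass matrix.

The underlying tool is well known. A potential is calculable when symmetry forbids its counterterms \cite{GP}, and collective breaking has been used in this way to protect pseudo-Goldstone bosons \cite{collective}, including those coupled to RHNs \cite{pgb}. Soft breaking of lepton symmetries by Majorana masses was studied in Ref.~\cite{GL}. GW from a sub-MeV scalar generating the inverse seesaw mass were considered in Ref.~\cite{dyn}. To our knowledge, the finite seesaw bias, its classification and Eq.~\eqref{main} are new.

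Section \ref{s1} identifies the minimal models. Section \ref{s2} derives the bias and the GW signal, section \ref{s3} treats leptogenesis, and section \ref{s4} summarises the results and their assumptions.

\section{A Minimal Setup}
\label{s1}

We add to the SM a real scalar $\phi$ and $n$ left-handed singlet fermions $\psi_i$. In two-component notation,
\begin{align}
-{\cal L}&\supset h_{\alpha i}L_\alpha H\psi_i+\tfrac12\psi^TM(\phi)\psi+{\rm h.c.},\qquad M(\phi)=M_0+\phi Y,\\
V&\supset\frac{\lambda}{4}(\phi^2-v_\phi^2)^2+\lambda_p\phi^2|H|^2 .
\end{align}
The singlets contribute the one-loop potential \cite{CW}
\begin{equation}
V_1(\phi)=-\frac{1}{16\pi^2}\int_0^{\Lambda^2}\!dx\,x\ln P(x,\phi),\qquad P(x,\phi)=\det\left(x+M^\dagger M\right). \label{V1}
\end{equation}
Its field-dependent divergences are proportional to $\Lambda^2\,{\rm Tr}\,M^\dagger M$ and $\ln\Lambda\,{\rm Tr}(M^\dagger M)^2$. For $n=2$ these two traces determine $P$. The one-loop bias of any two-RHN model is therefore either divergent or zero.

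Finiteness at every order needs a symmetry. Let $G$ be the group of linear internal symmetries of the theory with $M_0=0$. We use hypercharge to leave $H$ invariant, and require $\phi$ to transform with a non-trivial character $\chi=\pm1$. Counterterms are polynomials in the masses, and they respect $G$ when $M_0$ is treated as a spurion \cite{soft}. The odd operators that could need one are $\phi$, $\phi^3$ and $\phi|H|^2$, whose coefficients have mass dimension at most three.

Suppose that $G$ acts diagonally on the singlets. We call the bias \emph{protected} if no product of three or fewer non-zero entries of $M_0$ and $M_0^*$ transforms like $\phi$. No odd counterterm then arises at any order. The odd terms can be set to zero at all scales simultaneously, and $V_{\rm bias}$ is a finite function of the remaining renormalised parameters.

Group the singlets into sectors with distinct characters $q_j$. Since the charged lepton masses are distinct, $G$ also acts diagonally on the doublets, so each doublet couples to at most one sector. A rephasing $\psi^{(j)}\to z_j\psi^{(j)}$ can thus be compensated in $h$ by rephasing the leptons. The block $jk$ of $M$ has character $q_jq_k$, and $Y$ can occupy it only if $q_jq_k=\chi$. Protection then implies that each non-zero block is either proportional to $\phi$ or constant. We write $s_{jk}=-1$ and $s_{jk}=+1$ for these two cases. If the equations
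\begin{equation}
z_jz_k=s_{jk}\quad\text{for all non-zero blocks} \label{zz}
\end{equation}
have a solution, $\phi\to-\phi$ extends to an exact symmetry and the bias vanishes. This leads to the following classification.

\emph{With at most three sectors, a protected bias can be non-zero only if, after relabelling,}
\begin{equation}
M(\phi)=\begin{pmatrix}\phi Y_1&A&0\\A^T&0&B\\0&B^T&C\end{pmatrix}, \label{chain}
\end{equation}
\emph{with constant non-zero blocks $A,B,C$.}

To prove it, join two sectors whenever the block between them is non-zero. There are two cases.

(i) The graph is a triangle. Put $s=s_{12}s_{13}s_{23}$ and choose $z_1^2=s$, $z_2=s_{12}/z_1$, $z_3=s_{13}/z_1$. This solves the off-diagonal equations, with $z_j^2=s$ for every $j$. Suppose a diagonal block had $s_{jj}\ne s$. Then one or three of the four blocks in the identity $q_j^2=(q_jq_k)(q_jq_l)/(q_kq_l)$ would be proportional to $\phi$. Since $\chi^2=1$, this would express $\chi$ through three constant blocks or one, contradicting protection. Hence Eq.~\eqref{zz} has a solution.

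(ii) The graph has no cycle. On each connected component, choose one $z_j$ with $z_j^2=\pm1$ and propagate it through $z_k=s_{jk}/z_j$. The value of $z^2$ is then the same throughout the component. Equation \eqref{zz} can therefore be solved unless two diagonal blocks of one component have opposite signs. They cannot belong to neighbouring sectors, because $\chi=q_j^2=(q_jq_k)^2/q_k^2$ would violate protection. They must be the ends of a path $1$--$2$--$3$ with an empty $22$ block, say $s_{11}=-1$ and $s_{33}=+1$. Then
\begin{equation}
\chi=(q_1q_2)^2(q_2q_3)^{-2}q_3^2 .
\end{equation}
If either link were proportional to $\phi$, its square would drop out and leave at most three constant factors. Both links are therefore constant, which is Eq.~\eqref{chain}.

Conversely, the texture \eqref{chain} is protected. The dimensionless couplings respect the group $Z_4^3$ acting as
\begin{equation}
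\psi^{(j)}\to i^{\,n_j}\psi^{(j)},\qquad\phi\to(-1)^{n_1}\phi ,
\end{equation}
with compensating phases for the leptons. Consider a monomial with net powers $(k_A,k_B,k_C)$ of $A,B,C$, counting a conjugate as $-1$. It transforms like $\phi$ only if
\begin{equation}
k_A\equiv2,\qquad k_A+k_B\equiv0,\qquad k_B+2k_C\equiv0\pmod 4 .
\end{equation}
Thus $|k_A|,|k_B|\ge2$ and $k_C$ is odd. Every odd term needs at least five mass insertions, two more than a divergence allows. The empty blocks carry charges different from those of $A,B,C$ and their conjugates, so they need no counterterms either.

The $Z_4^3$ can also be made exact by replacing $A,B,C$ with the expectation values of heavy scalars that remain frozen after inflation. The scalar for $C$ is real, and the phases of the other two are fixed by their allowed fourth powers. The same counting then forbids every $\phi$-odd term of dimension below six in the tree-level scalar potential.

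We now count singlets. Oscillation data require ${\rm rank}\,h\ge2$. The singlets that couple to the doublets inherit a diagonal action of $G$, and for $n\le3$ at most one other singlet remains. The classification therefore covers all models with $n\le3$, and it excludes $n=2$.

For $n=3$ each sector contains one field. If $h$ has rank two, its columns involve disjoint sets of flavours, one of which is a single flavour. The massless neutrino would have no component of that flavour, contrary to the data \cite{nufit}. If $h$ has rank three, it is diagonal, and $M_\nu^{-1}$ inherits the zeros of Eq.~\eqref{chain}. They lie at $(\alpha\alpha)$ and $(\beta\gamma)$, with $\alpha,\beta,\gamma$ all different. Only $\alpha=\mu,\tau$ fit oscillation data \cite{minors}. At leading order in $\theta_{13}$ the two zeros give $m_1\simeq m_2$ and $m_3/m_1\simeq\tan^{\pm2}\theta_{23}$. For $0.43<\sin^2\theta_{23}<0.60$ this implies $\sum m_\nu\gtrsim0.15$ eV, above the Planck limit of $0.12$ eV \cite{Planck}.

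Four singlets avoid this problem. We place two RHNs $N_{1,2}$ and all three doublets in one sector, so that $h$ is an arbitrary $3\times2$ matrix. The other two sectors contain one field each, $S_1$ and $S_2$. Putting the RHNs in the middle sector or in the last one gives
\begin{align}
\text{Model I:}\quad-{\cal L}&\supset hLHN+(a^TN)S_1+(b^TN)S_2+\tfrac12y\phi S_1S_1+\tfrac12\mu_2S_2S_2+{\rm h.c.},\\
\text{Model II:}\quad-{\cal L}&\supset hLHN+\tfrac12N^TCN+(b^TN+m_SS_1)S_2+\tfrac12y\phi S_1S_1+{\rm h.c.}
\end{align}
Model II is discussed in section \ref{s3}.

In Model I we choose phases so that $\mu_1\equiv yv_\phi$ and $\mu_2$ are positive. In the vacuum $\phi=+v_\phi$ and the basis $(N,S)$,
\begin{equation}
M=\begin{pmatrix}0&D\\D^T&\mu\end{pmatrix},\qquad D=(a,b),\qquad\mu={\rm diag}(\mu_1,\mu_2).
\end{equation}
Any Majorana block can be diagonalised, so this is the general minimal inverse seesaw \cite{ISS}. Let $M_1\le M_2$ be the singular values of $D$. For $\mu_i\ll M_1$ they are the masses of two pseudo-Dirac neutrinos. With $M_D=h\langle H\rangle$, the seesaw formula gives
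\begin{equation}
M_\nu=\Theta\mu\Theta^T,\qquad\Theta=M_D(D^T)^{-1},
\end{equation}
where $\Theta$ is the active-sterile mixing matrix. Write $\Theta=W(\Theta^\dagger\Theta)^{1/2}$ with $W^\dagger W=1$. The product of the two non-zero singular values of $M_\nu$ is then
\begin{equation}
m_2m_3=\mu_1\mu_2\,{\cal U}^4,\qquad{\cal U}^4\equiv\det(\Theta^\dagger\Theta). \label{prod}
\end{equation}
This holds for normal hierarchy (NH). For inverted hierarchy (IH), $m_2m_3$ is replaced by $m_1m_2$ throughout.

\section{Domain walls and GW}
\label{s2}

The determinant in Eq.~\eqref{V1} can be evaluated exactly in Model I. Define
\begin{equation}
R=x+D^\dagger D,\qquad\Delta=\det R=(x+M_1^2)(x+M_2^2),
\end{equation}
and let $\mu(\phi)={\rm diag}(y\phi,\mu_2)$. The Schur complement of the $NN$ block of $x+M^\dagger M$ gives
\begin{equation}
P=\Delta\,\det(R+Z),\qquad Z=x\,\mu(\phi)\,(R^T)^{-1}\mu(\phi). \label{schur}
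\end{equation}
For $2\times2$ matrices, $\det(R+Z)=\det R+\det Z+{\rm Tr}[({\rm adj}\,R)Z]$. Hence
\begin{equation}
P=\Delta^2+x^2y^2\phi^2\mu_2^2+x\left[y^2\phi^2(x+|b|^2)^2+\mu_2^2(x+|a|^2)^2+2y\phi\mu_2\,{\rm Re}(a^\dagger b)^2\right]. \label{P}
\end{equation}
Only the last term is odd in $\phi$, and it contains the expected five constant masses. Writing $P_\pm=P(x,\pm v_\phi)$, we have
\begin{equation}
P_+-P_-=2\xi x,\qquad\xi=2\mu_1\mu_2\,{\rm Re}(a^\dagger b)^2 .
\end{equation}
The one-loop bias is therefore
\begin{equation}
V_{\rm bias}=V_1(-v_\phi)-V_1(v_\phi)=\frac{1}{16\pi^2}\int_0^\infty dx\,x\ln\frac{P_+}{P_-}. \label{exact}
\end{equation}
The integrand falls as $2\xi/x^2$, so the cutoff has disappeared. The vacuum $+v_\phi$ is the true one when $\xi>0$.

To express $\xi$ through physical quantities, rotate $N$ and $S$ so that $D={\rm diag}(M_1,M_2)$. The Majorana block becomes $\mu'=\mu_1uu^T+\mu_2ww^T$, with $u,w$ orthonormal. In this basis $a^\dagger b=(M_1^2-M_2^2)u_1w_1^*$, so
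\begin{equation}
\xi=\tfrac12\kappa\,\mu_1\mu_2(M_2^2-M_1^2)^2,\qquad\kappa=4\,{\rm Re}(u_1w_1^*)^2\le1 .
\end{equation}
The number $\kappa$ is not a new parameter. The matrices $\Theta$ and $M_\nu$ determine $\mu'$, and for $\mu_1\ne\mu_2$ its Takagi decomposition determines $u$ and $w$ up to signs. Since $\kappa$ is symmetric in $u$ and $w$, it does not matter which eigenvalue comes from $\phi$. That we live in the true vacuum imposes $\kappa>0$.

The integral \eqref{exact} can be bounded from both sides. Let $\bar\mu=\max(\mu_1,\mu_2)$. In Eq.~\eqref{schur} we have $R\ge x+M_1^2$ and $0\le Z\le x\bar\mu^2/(x+M_1^2)$. Together with $x/(x+M_1^2)^2\le1/(4M_1^2)$, this gives
\begin{equation}
\Delta^2\le P_\pm\le\Delta^2\left(1+\frac{\bar\mu^2}{4M_1^2}\right)^2 .
\end{equation}
We also have $2\xi x/P_+\le\ln(P_+/P_-)\le2\xi x/P_-$. Partial fractions give $\int_0^\infty x^2dx/\Delta^2={\cal M}^2/(M_2^2-M_1^2)^2$, where
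\begin{equation}
{\cal M}^2=M_1^2+M_2^2-\frac{2M_1^2M_2^2}{M_2^2-M_1^2}\ln\frac{M_2^2}{M_1^2}\;\le\;M_2^2-M_1^2 .
\end{equation}
Combining these relations with Eq.~\eqref{prod}, we obtain
\begin{equation}
\boxed{\;\left(1+\frac{\bar\mu^2}{4M_1^2}\right)^{-2}V_*\le V_{\rm bias}\le V_*,\qquad V_*=\frac{\kappa\,\mu_1\mu_2{\cal M}^2}{16\pi^2}=\frac{m_2m_3}{16\pi^2}\frac{\kappa{\cal M}^2}{{\cal U}^4}\;} \label{box}
\end{equation}
In the inverse seesaw regime $\bar\mu\ll M_1$ the two bounds coincide, which establishes Eq.~\eqref{main}. Corrections from active-sterile mixing and higher loops are finite by the argument of section \ref{s1}. For generic $\kappa$ and non-degenerate $M_{1,2}$, their relative size is set by $\Theta^2$ and by loop factors such as $h^2/16\pi^2$.

Thermal effects also differ from those of Refs.~\cite{Zeng,BS}. There the bias has a term proportional to $T^2$, which scales like the wall tension force and can destroy the network early. Here, with the singlets in equilibrium and at fixed $v_\phi$, the Matsubara sum \cite{DJ} reads
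\begin{equation}
V_{\rm bias}(T)=2T\sum_{k\ge0}F\big((2k+1)\pi T\big),\qquad F(\omega)=\frac{1}{4\pi^2}\int_{\omega^2}^\infty dx\,\sqrt{x-\omega^2}\,\ln\frac{P_+}{P_-}.
\end{equation}
The function $F$ is positive and decreasing. Each term of the sum is therefore at most $(\pi T)^{-1}$ times the integral of $F$ over $[2k\pi T,(2k+1)\pi T]$, while $V_{\rm bias}(0)=\pi^{-1}\int_0^\infty F\,d\omega$. In addition, $\ln(P_+/P_-)\le2\xi/x^3$ implies $F\le\xi/(16\pi\omega^3)$. It follows that
\begin{equation}
0<V_{\rm bias}(T)\le\min\left\{2V_{\rm bias}(0),\ \frac{7\zeta(3)\,\xi}{64\pi^4T^2}\right\}.
\end{equation}
The bias never changes sign and switches off at high temperature. When the walls collapse at $T\ll M_1$, the zero-temperature result applies.

For the GW signal we assume that a network forms after inflation and reaches scaling with negligible friction. Its tension is $\sigma=2\sqrt{2\lambda}\,v_\phi^3/3$. We use the lattice results of Ref.~\cite{Notari}, broadly confirmed in Ref.~\cite{Barbini}. Emission ends at a Hubble rate $H_{\rm gw}=rV_{\rm bias}/\sigma$, with $r\simeq0.1$. At that time the spectrum peaks at frequency $x_pH_{\rm gw}$ with height $3\epsilon\alpha^2/32\pi$, where $x_p=2.15\pm0.19$, $\epsilon=0.078\pm0.006$ and
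\begin{equation}
\alpha=\frac{2\sigma H_{\rm gw}}{\rho(T_{\rm gw})}=\frac{2rV_{\rm bias}}{\rho(T_{\rm gw})},\qquad\rho=\frac{\pi^2}{30}g_*T^4 .
\end{equation}
Redshifting to the present gives
\begin{equation}
f_p\simeq3.55\times10^{-7}\,{\rm Hz}\,\frac{T_{\rm gw}}{\rm GeV}\left(\frac{g_*}{100}\right)^{1/6},\qquad\Omega_ph^2\simeq3.8\times10^{-8}\,\alpha^2\left(\frac{100}{g_*}\right)^{1/3}. \label{peak}
\end{equation}
Eliminating $T_{\rm gw}$ and $\alpha$ shows that the peak measures the bias independently of the tension:
\begin{equation}
V_{\rm bias}\simeq6.1\times10^{-4}\,{\rm GeV}^4\;{\cal S},\qquad{\cal S}\equiv\left(\frac{f_p}{30\,{\rm nHz}}\right)^4\left(\frac{\Omega_ph^2}{10^{-9}}\right)^{1/2}\left(\frac{g_*}{20}\right)^{1/2}. \label{S}
\end{equation}
Oscillation data give $m_2m_3=4.3\times10^{-4}\,{\rm eV}^2$ for NH and $m_1m_2=2.4\times10^{-3}\,{\rm eV}^2$ for IH \cite{nufit}. Equations \eqref{main} and \eqref{S} then yield the sum rule
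\begin{equation}
{\cal S}\simeq c_\nu\,\kappa\left(\frac{\cal M}{100\,{\rm GeV}}\right)^2\left(\frac{10^{-8}}{{\cal U}^2}\right)^2,\qquad c_\nu=0.45\ ({\rm NH}),\quad2.5\ ({\rm IH}). \label{sum}
\end{equation}
For a given neutrino sector, changing $\lambda$ and $v_\phi$ only moves the peak along the curve $\Omega_p\propto g_*^{-1}f_p^{-8}$.

Since $\kappa\le1$ and ${\cal M}\le M_2$, an observed peak also limits the mixing without any knowledge of angles or phases:
\begin{equation}
{\cal U}^2\lesssim6.7\times10^{-9}\,\frac{M_2}{100\,{\rm GeV}}\,{\cal S}^{-1/2}\quad({\rm NH}). \label{bound}
\end{equation}
For IH the coefficient is $1.6\times10^{-8}$. Finding heavy neutrinos that violate this bound would exclude Model I as the source of the signal.

The main uncertainty in Eqs.~\eqref{sum} and \eqref{bound} is the lattice calibration. The error on $x_p$ alone changes $c_\nu$ by about 35\%, and $c_\nu$ is proportional to $r$. Ref.~\cite{Babichev} reports faster annihilation, a result examined in Ref.~\cite{Barbini}. A different annihilation law would alter Eq.~\eqref{S} but not Eq.~\eqref{box}.

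\begin{table}[h]
\begin{tabular}{c|cccc|cccc}
\hline
&$M_1,M_2$&$\mu_1,\mu_2$&$v_\phi$&${\cal U}^2$&$V_{\rm bias}$&$T_{\rm gw}$&$f_p$ (Hz)&$\Omega_ph^2$\\\hline
BP1&$20,\,60$&$0.004,\,0.01$&$3\times10^5$&$3.3\times10^{-9}$&$5.1\times10^{-4}$&$0.105$&$2.8\times10^{-8}$&$1.4\times10^{-9}$\\
BP2&$10^7,\,3\times10^7$&$400,\,1000$&$10^9$&$3.3\times10^{-14}$&$1.3\times10^{18}$&$1.7\times10^4$&$6.3\times10^{-3}$&$2.3\times10^{-10}$\\\hline
\end{tabular}
\caption{Model I benchmarks from Eqs.~\eqref{box} and \eqref{peak}, for NH, $\kappa=1$ and $\lambda=0.1$. We take $g_*=18$ for BP1 and $106.75$ for BP2. Masses and temperatures are in GeV, and $V_{\rm bias}$ is in GeV$^4$.}
\label{tab}
\end{table}

Table \ref{tab} lists two examples. In both, $a=(M_1,-M_2)^T/\sqrt2$ and $b=(M_1,M_2)^T/\sqrt2$. The columns of $\Theta$ are $U^*_{\alpha2}\sqrt{m_2/\mu_1}$ and $U^*_{\alpha3}\sqrt{m_3/\mu_2}$, where $U$ is the leptonic mixing matrix. Oscillation data are therefore reproduced by construction. The walls collapse before nucleosynthesis and before dominating, with $\alpha=0.14$ and $0.08$. The released scalars decay to singlets at a rate of order $y^2m_\phi/16\pi\gg H_{\rm gw}$. BP1 lies in the pulsar timing band \cite{NG} and has heavy neutrinos in the range targeted by FCC-ee \cite{FCC}, so both sides of Eq.~\eqref{sum} are in principle accessible. BP2 lies in the LISA band \cite{LISA}.

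\section{Leptogenesis}
\label{s3}

Ref.~\cite{BS} takes degenerate bare RHN masses and uses $\phi$ to generate the splitting needed for resonant leptogenesis. Their Boltzmann solution gives the observed asymmetry for $M=500$ GeV, a splitting $\delta=1$ keV and Casas-Ibarra angle $0.28+0.15i$. This scenario needs care while walls are present, because the CP asymmetry \cite{PU}
\begin{equation}
\epsilon_i=\frac{{\rm Im}[(h^\dagger h)_{ij}^2]}{(h^\dagger h)_{ii}(h^\dagger h)_{jj}}\,\frac{(m_{N_i}^2-m_{N_j}^2)m_{N_i}\Gamma_j}{(m_{N_i}^2-m_{N_j}^2)^2+m_{N_i}^2\Gamma_j^2}
\end{equation}
changes sign with the splitting, and hence with $\phi$. The decay and washout rates are the same in both vacua up to terms of order $\delta/M$. The Boltzmann equation for $B-L$ is linear, with a source proportional to $\epsilon_i$. If a fraction ${\cal F}$ of space remains in the false vacuum during leptogenesis, the volume average is therefore
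\begin{equation}
\langle Y_{B-L}\rangle\simeq(1-2{\cal F})\,Y_{B-L}^{\rm true}.
\end{equation}
This vanishes for an unbiased scaling network. Similar cancellations are familiar from spontaneous CP violation \cite{CPR}.

To avoid the cancellation, the bias must act before sphalerons decouple at about 130 GeV. This requires $T_{\rm gw}\gtrsim\sqrt r\times130\ {\rm GeV}\simeq40$ GeV. At the parameter point above, the prescription of Ref.~\cite{BS} gives
\begin{equation}
V_{\rm bias}\simeq\frac{3\delta M^3}{4\pi^2}\left(1+\ln\frac{v_\phi^2}{M^2}\right)\lesssim500\ {\rm GeV}^4\qquad(v_\phi\lesssim10^{12}\ {\rm GeV}). \label{old}
\end{equation}
Equation \eqref{peak} then implies $\Omega_ph^2\lesssim10^{-19}$. At this point, therefore, the asymmetry and an observable signal exclude each other.

Model II removes the conflict. For large $m_S$, the equation of motion of $S_2$ sets $S_1=-b^TN/m_S$ and leaves
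\begin{equation}
M_{\rm eff}(\phi)=C+\phi\,\frac{y\,bb^T}{m_S^2}.
\end{equation}
This is a two-RHN Lagrangian of the form used in Ref.~\cite{BS}, with a naturally small coupling to $\phi$. We assume degenerate bare masses, $C={\rm diag}(M,M)$, as that work does. We take $b=(b_1,0)^T$ with all parameters real and positive, so the splitting is $\delta=yv_\phi b_1^2/m_S^2$.

Only the chain $S_1$--$S_2$--$N_1$ depends on $\phi$. Its determinant follows from Eq.~\eqref{P} by setting $a=(m_S,0)^T$ and $\mu_2=M$ and dividing by $x$:
\begin{equation}
P=x(x+m_S^2+b_1^2)^2+M^2(x+m_S^2)^2+y^2\phi^2\left[xM^2+(x+b_1^2)^2\right]+2y\phi Mm_S^2b_1^2 .
\end{equation}
For $M,b_1,yv_\phi\ll m_S$ and $\delta\ll M$, the even part is $(x+M^2)(x+m_S^2)^2$. Thus
\begin{equation}
V_{\rm bias}\simeq\frac{yv_\phi Mm_S^2b_1^2}{4\pi^2}\int_0^\infty\frac{x\,dx}{(x+M^2)(x+m_S^2)^2}\simeq\frac{\delta\,M\,m_S^2}{4\pi^2}. \label{II}
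\end{equation}
The quadratic divergence of the effective theory has become a finite threshold term. It exceeds Eq.~\eqref{old} by a factor of order $m_S^2/M^2$, up to the logarithm. This shows explicitly that the two-RHN theory alone does not determine its bias. The thermal contribution has magnitude at most of order $\delta MT^2$ and is negligible for $T\ll m_S$.

As an example, keep $M=500$ GeV and choose
\begin{equation}
m_S=3\times10^{11}\,{\rm GeV},\quad b_1=3\times10^5\,{\rm GeV},\quad y=10^{-3},\quad v_\phi=10^9\,{\rm GeV},\quad\lambda=0.1 .
\end{equation}
We take the reheating temperature between $v_\phi$ and $m_S$. Then $\delta=1$ keV, and the $\phi$-independent splitting $Mb_1^2/m_S^2=0.5$ eV is negligible. Equations \eqref{II} and \eqref{peak} give
\begin{equation}
V_{\rm bias}\simeq1.1\times10^{18}\,{\rm GeV}^4,\quad T_{\rm gw}\simeq1.6\times10^4\,{\rm GeV},\quad f_p\simeq5.9\,{\rm mHz},\quad\Omega_ph^2\simeq2.9\times10^{-10}.
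\end{equation}
A portal coupling $\lambda_p\sim10^{-7}$ makes the released scalars decay promptly into Higgs bosons.

The walls are now gone at $T\simeq30M$, and any earlier asymmetry is erased by the strong washout. Leptogenesis proceeds in a single vacuum, with the RHN mass, splitting and Yukawa couplings used in Ref.~\cite{BS}. Their solution for the asymmetry, which we have not recomputed, carries over. It is now accompanied by a peak within the reach of LISA.

\section{Conclusion}
\label{s4}

We have shown that the seesaw sector can predict the bias that removes $Z_2$ domain walls. The mass texture \eqref{chain} needs five mass insertions to distinguish the two vacua, which makes the bias finite to all orders. It is the only such texture with at most three sectors, and four singlets are needed to satisfy the cosmological bound on neutrino masses. In the minimal inverse seesaw the bias is fixed by neutrino masses and mixings, and the GW peak obeys the sum rule \eqref{sum}. In the type-I completion the walls can collapse before resonant leptogenesis and still leave a signal for LISA.

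These results assume that the singlet masses are the only source of $Z_4^3$ breaking. As for any radiative bias, Planck-suppressed violation of the symmetry must be negligible. The conversion of the bias into a GW spectrum relies on published simulations. We have not established leptogenesis in Model I, and in Model II the bias depends on the additional physical mass $m_S$. A study of the domain-averaged asymmetry in Model I would show whether the sum rule and the baryon asymmetry can be obtained together.

\end{document}
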